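# SPLITTING OF LIFTINGS IN PRODUCTS OF NONSEPARABLE PROBABILITY SPACES

Claude

*Autonomous unpublished manuscript*

We prove that the Maharam type of a probability space $(X,\mathfrak A,P)$ is at most $\aleph_1$ if and only if, for every measure $R$ on a product $X\times Y$ with first marginal $P$ and every regular conditional probability $\{S_y:y\in Y\}$ of $R$, there are liftings $\pi$ for $\widehat R$ and $\sigma_y$ for $\widehat S_y$ such that
$$[\pi(E)]^y=\sigma_y([\pi(E)]^y)$$
for all $y$ and all $\widehat R$-measurable $E$. This replaces the separability assumption of Strauss, Macheras and Musiał [*Ann. Probab.* **32** (2004) 2389–2408] by a necessary and sufficient condition. If the conditional measures may be chosen, the exact condition is compactness: $P$ is compact in the sense of Marczewski if and only if every $R$ with first marginal $P$ has a disintegration admitting such liftings. For Radon measures of any Maharam type, that disintegration can be a regular conditional probability. We also construct a measure $R$, with a perfect first marginal of type $\aleph_2$, which has a regular conditional probability but no disintegration admitting such liftings. All theorems are proved in ZFC.

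## 1. Preliminaries

For a probability space $(Z,\mathfrak Z,S)$, the completion is $(Z,\widehat{\mathfrak Z},\widehat S)$, and $A^\bullet$ is the class of $A$ in the measure algebra. The sets of lower densities and of liftings (see [4]) are $\vartheta(S)$ and $\Lambda(S)$. We apply these maps to classes as well as to sets. The *weight* $w(S)$ is the least cardinality of a family dense in $\mathfrak Z$ for the pseudometric $S(A\triangle B)$. When infinite, it equals the Maharam type of $S$.

Three classical facts will be used.

(F1) A lower density on a sub-$\sigma$-algebra extends to a lower density on the whole $\sigma$-algebra [3]. On a complete space, each lower density $\tau$ is dominated by a lifting $\sigma$, that is, $\tau(A)\subseteq\sigma(A)$ for all $A$ ([2], §341).

(F2) A Boolean homomorphism from a subalgebra into a complete Boolean algebra, such as a measure algebra, extends to the whole algebra ([11], Theorem 33.1).

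(F3) On a complete probability space, the union of any family of sets from the range of a lifting is measurable and equals a.e. the union of a countable subfamily ([4], Chapter III).

In the whole paper, $(X,\mathfrak A,P)$ and $(Y,\mathfrak B,Q)$ are probability spaces and $R$ is a probability on $\mathfrak A\otimes\mathfrak B$ with marginals $P$ and $Q$. The domain of $\widehat R$ is $\mathfrak A\widehat\otimes_R\mathfrak B$. We always take $Q$ complete, since completing $Q$ does not change $\widehat R$. The phrase "for a.a. $y$" refers to $Q$. Sections are written $E^y$, $E_x$ and $f^y$.

The *relative weight* $w(R|Q)$ is the least cardinality of a family $\mathcal C\subseteq\mathfrak A$ such that $\sigma(\mathcal C)\otimes\mathfrak B$ is $R$-dense in $\mathfrak A\otimes\mathfrak B$. The *additivity* $\operatorname{add}(Q)$ is the least number of $Q$-null sets with nonnull union, and is $\infty$ if there is no such family. Clearly
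$$w(R|Q)\le w(P)\qquad\text{and}\qquad \operatorname{add}(Q)\ge\aleph_1 .$$

**DEFINITION 1.1** (cf. [9]). A *disintegration* of $R$ is a family $\{(\mathfrak A_y,S_y):y\in Y\}$ of $\sigma$-algebras $\mathfrak A_y\subseteq\mathfrak A$ and probabilities $S_y$ on $\mathfrak A_y$ such that, for each $A\in\mathfrak A$:

(D1) $A\in\mathfrak A_y$ for a.a. $y$, and the a.e. defined function $y\mapsto S_y(A)$ is measurable;

(D2) $R(A\times B)=\int_BS_y(A)\,dQ(y)$ for all $B\in\mathfrak B$.

If $\mathfrak A_y=\mathfrak A$ for all $y$, it is a *regular conditional probability* (r.c.p.).

A monotone class argument gives the Fubini formula: if $E\in\mathfrak A\widehat\otimes_R\mathfrak B$, then $E^y\in\widehat{\mathfrak A}_y$ for a.a. $y$ and
$$\widehat R(E)=\int_Y\widehat S_y(E^y)\,dQ(y).\tag{1}$$
For $E\in\mathfrak A\otimes\mathfrak B$ almost all sections lie in $\mathfrak A_y$. The same holds for bounded measurable functions.

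**DEFINITION 1.2.** A disintegration *splits* if there are $\pi\in\Lambda(\widehat R)$ and $\sigma_y\in\Lambda(\widehat S_y)$, $y\in Y$, such that
$$[\pi(E)]^y=\sigma_y([\pi(E)]^y)\qquad\text{for all }y\in Y,\ E\in\mathfrak A\widehat\otimes_R\mathfrak B.\tag{SP}$$

Musiał, Strauss and Macheras [8] showed that the constant r.c.p. of $P\otimes Q$ splits. The same authors proved in [12], Theorem 3.6, that every r.c.p. splits when $w(P)\le\aleph_0$. They also treated the case $R\ll P\otimes Q$, together with the rectangle formula
$$\pi(A\times B)=\bigcup_{y\in\rho(B)}\sigma_y(A)\times\{y\},\tag{RF}$$
where $\rho\in\Lambda(Q)$. For (RF) they found the necessary condition
$$R(A\times B)=0\ \Longrightarrow\ S_y(A)=0\text{ for all }y\in\rho(B).\tag{IT}$$

A splitting theorem without separability was stated by Musiał [6]. He reported in [7] that the proof of the $\widehat R$-measurability of $\pi(E)$ was erroneous. He obtained (SP) instead for an extension of $\widehat R$ in which every set with almost all sections null is declared null. In Section 3.1 of [7] he asks when the lifting can take its values in $\mathfrak A\widehat\otimes_R\mathfrak B$. We answer this question in terms of each of the two marginals.

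- All disintegrations with first marginal $P$ split if and only if $w(P)\le\aleph_1$ (Theorem 5.2). More generally, $w(R|Q)\le\operatorname{add}(Q)$ is sufficient (Theorem 3.4).
- Every $R$ with first marginal $P$ has a splitting disintegration if and only if $P$ is compact (Theorem 4.2). For Radon $P$ there is a splitting r.c.p. (Theorem 4.3).
- A measure $R$ may have an r.c.p. and no splitting disintegration (Example 5.7). This happens over a given $Q$ precisely when $Q$ is not purely atomic (Theorem 5.8).

Our examples also show that some statements of [12] and [7] need additional hypotheses; see Remark 5.3.

## 2. Arbitrary disintegrations

In this section a disintegration of $R$ is fixed. Let $\mathfrak M$ and $\mathfrak M_y$ be the measure algebras of $R$ and $S_y$. A family of Boolean homomorphisms $h_y:\mathfrak M\to\mathfrak M_y$, $y\in Y$, is called *sectional* if, for each $E\in\mathfrak A\widehat\otimes_R\mathfrak B$, we have $h_y(E^\bullet)=(E^y)^\bullet$ for a.a. $y$. The idea of using (F2) on exceptional fibres comes from [12], Lemma 2.1.

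**LEMMA 2.1.** *For each $\rho\in\Lambda(Q)$ there is a sectional family such that $h_y((X\times B)^\bullet)=1$ whenever $y\in\rho(B)$.*

PROOF. By (F1), the lifting $X\times B\mapsto X\times\rho(B)$ of the cylinders extends to some $\pi_0\in\Lambda(\widehat R)$. Fix $y$. The elements $e\in\mathfrak M$ with $[\pi_0(e)]^y\in\widehat{\mathfrak A}_y$ form a subalgebra containing the cylinders. On it, $e\mapsto([\pi_0(e)]^y)^\bullet$ is a homomorphism into $\mathfrak M_y$. Let $h_y$ be an extension given by (F2). Formula (1), applied to $\pi_0(E)\triangle E$, shows that the family is sectional. □

Given a family $\tau=\{\tau_y\in\vartheta(\widehat S_y):y\in Y\}$ and $E\subseteq X\times Y$, put
$$\tau\langle E\rangle:=\{(x,y):E^y\in\widehat{\mathfrak A}_y\text{ and }x\in\tau_y(E^y)\}.$$
We call $\tau$ a *measurable family* if $\tau\langle E\rangle$ is $\widehat R$-measurable for each $E\in\mathfrak A\otimes\mathfrak B$. By (1), $\tau\langle E\rangle$ is then measurable and a.e. equal to $E$ for every $E\in\mathfrak A\widehat\otimes_R\mathfrak B$. For product measures, this corresponds to the notion of a marginal (see [1]).

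**PROPOSITION 2.2.** *The following conditions are equivalent:*

(i) *the disintegration splits;*

(ii) *there is a measurable family of liftings;*

(iii) *there is a measurable family of lower densities.*

*If $\{\sigma_y\}$ is a measurable family of liftings and $\{h_y\}$ is sectional, then*
$$[\pi(E)]^y:=\sigma_y(h_y(E^\bullet))\tag{2}$$
*defines a lifting $\pi\in\Lambda(\widehat R)$ satisfying* (SP). *In particular, one can require $\pi(X\times B)=X\times\rho(B)$ for a prescribed $\rho\in\Lambda(Q)$.*

PROOF. If (SP) holds, then (1) gives $[\pi(E)]^y=\sigma_y(E^y)$ for a.a. $y$. Hence (i) implies (ii). Trivially, (ii) implies (iii).

Let $\tau$ be as in (iii), and let $\sigma_y$ be a lifting dominating $\tau_y$. Then
$$\tau\langle E\rangle\subseteq\sigma\langle E\rangle\subseteq(\tau\langle E^c\rangle)^c .$$
The outer sets are both a.e. equal to $E$, so (ii) follows.

Assume (ii). The map defined by (2) is a Boolean homomorphism, and $\pi(E)$ depends only on $E^\bullet$. It satisfies (SP) because each $\sigma_y$ is idempotent. Finally, $\pi(E)$ and $\sigma\langle E\rangle$ have the same section for a.a. $y$. So $\pi(E)$ is $\widehat R$-measurable and a.e. equal to $E$. □

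**REMARK 2.3.** For completely arbitrary liftings $\sigma_y$, formula (2) still defines a homomorphism satisfying (SP), and almost all sections of $\pi(E)\triangle E$ are null. This recovers (SP) for the extended measure of [7], for every disintegration. Thus the difficulty in Definition 1.2 lies entirely in the $\widehat R$-measurability.

**PROPOSITION 2.4.** *If an r.c.p. splits and satisfies* (IT) *with $\rho\in\Lambda(Q)$, then* (SP) *and* (RF) *can be satisfied simultaneously.*

PROOF. By (2), it suffices to find a sectional family with $h_y((A\times B)^\bullet)=A^\bullet$ for $y\in\rho(B)$.

Condition (IT) with $B=Y$ gives $S_y\ll P$ for all $y$, whence $R\ll P\otimes Q$. Let $W\in\mathfrak A\otimes\mathfrak B$ be the set on which a Radon–Nikodym derivative is positive. By [8], there are liftings $\sigma$ of $\widehat P$ and $\varpi$ of the completion of $P\otimes Q$ such that $\varpi(A\times B)=\sigma(A)\times\rho(B)$ and all sections $[\varpi(E)]^y$ are $\widehat P$-measurable. The set $N:=\{y:\widehat S_y([\varpi(W)]^y)<1\}$ is null by (1).

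For $y\notin N$ and $E\in\mathfrak A\otimes\mathfrak B$, put $h_y(E^\bullet):=([\varpi(E)]^y)^\bullet$. This is well defined, since $R(E)=0$ implies $\varpi(E)\cap\varpi(W)=\varnothing$.

For $y\in N$, consider the sets $\bigcup_iA_i\times B_i$, where $(B_i)$ is a finite measurable partition of $Y$. Send such a set to $A_i^\bullet$, where $y\in\rho(B_i)$. By (IT), this induces a homomorphism on a subalgebra of $\mathfrak M$. Extend it to $h_y$ by (F2). The resulting family has the required properties. □

## 3. Measures of small weight

Let $(A_\xi)_{\xi<\kappa}$ be a transfinite sequence in $\mathfrak A$. For $\gamma\le\kappa$ put $\mathfrak C_\gamma:=\sigma(\{A_\xi:\xi<\gamma\})$, and let $\mathbb E_\gamma$ be the conditional expectation with respect to $\mathfrak C_\gamma\otimes\mathfrak B$ and $R$. Fix $[0,1]$-valued, $\mathfrak C_\xi\otimes\mathfrak B$-measurable versions
$$g_\xi=\mathbb E_\xi(\chi_{A_\xi\times Y}).$$
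Given sets $G_y\subseteq\{\xi<\kappa:A_\xi\in\mathfrak A_y\}$, put
$$\mathfrak C_{\gamma,y}:=\sigma(\{A_\xi:\xi\in G_y,\ \xi<\gamma\}),$$
and let $\mathbb E^y_\gamma$ be the conditional expectation with respect to $\mathfrak C_{\gamma,y}$ and $S_y$.

**DEFINITION 3.1.** A disintegration is *adapted* to $(A_\xi)_{\xi<\kappa}$ if the sets $G_y$ can be chosen so that, for each $\xi<\kappa$, the following hold for a.a. $y$:

(A1) $\xi\in G_y$;

(A2) $g_\xi^y$ is a version of $\mathbb E^y_\xi(\chi_{A_\xi})$.

The exceptional set may depend on $\xi$. A $\mathfrak C_\gamma\otimes\mathfrak B$-measurable function involves only countably many $A_\xi$. So, by (A1), its $y$-section is $\mathfrak C_{\gamma,y}$-measurable for a.a. $y$.

**LEMMA 3.2.** *Let the disintegration be adapted, let $\gamma\le\kappa$, and let $f$ be bounded and $\mathfrak C_\kappa\otimes\mathfrak B$-measurable. Then, for a.a. $y$,*
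$$[\mathbb E_\gamma f]^y=\mathbb E^y_\gamma(f^y)\qquad\text{a.e. }(S_y).\tag{3}$$

PROOF. By (1), the assertion does not depend on the version of $\mathbb E_\gamma f$. We fix $\gamma$ and prove it for $\mathfrak C_\beta\otimes\mathfrak B$-measurable $f$ by induction on $\beta\in[\gamma,\kappa]$. The case $\beta=\gamma$ is clear.

At stage $\beta+1$, write $f=f_0+f_1\chi_{A_\beta\times Y}$ with bounded $\mathfrak C_\beta\otimes\mathfrak B$-measurable $f_0,f_1$. Put $\tilde f:=f_0+f_1g_\beta$. Then $\tilde f=\mathbb E_\beta f$ and, by (A2), $\tilde f^y=\mathbb E^y_\beta(f^y)$ for a.a. $y$. By the tower property, neither side of (3) changes when $f$ is replaced by $\tilde f$. The inductive hypothesis applies to $\tilde f$.

Let $\beta>\gamma$ be a limit ordinal. The bounded $\mathfrak C_\beta\otimes\mathfrak B$-measurable functions satisfying the assertion form a vector space. This space contains the algebra of functions from the earlier stages, which generates $\mathfrak C_\beta\otimes\mathfrak B$. It is also closed under bounded pointwise limits $f_n\to f$. Indeed, $\mathbb E_\gamma f_n\to\mathbb E_\gamma f$ a.e. $(R)$, hence a.e. $(S_y)$ on almost every section. The right-hand sides of (3) converge by conditional dominated convergence. The monotone class theorem finishes the proof. □

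We now run the usual transfinite construction of a lower density on all fibres at once. This is the method of admissible densities of [8], used fibrewise in [7]. Adaptedness makes the outcome jointly measurable.

**PROPOSITION 3.3.** *Suppose that $\mathfrak C_\kappa\otimes\mathfrak B$ is $R$-dense in $\mathfrak A\otimes\mathfrak B$ and that the disintegration is adapted to $(A_\xi)_{\xi<\kappa}$. Then there are $\tau_y\in\vartheta(\widehat S_y)$ such that for each $E\in\mathfrak A\otimes\mathfrak B$ there is $E^*\in\mathfrak A\otimes\mathfrak B$ with*
$$\tau_y(E^y)=(E^*)^y\qquad\text{for a.a. }y.$$
*In particular, the disintegration splits.*

PROOF. For each limit ordinal $\gamma\le\kappa$ of countable cofinality, fix an increasing cofinal sequence $(\gamma_n)$, the same for all $y$. For every $y$, define lower densities $\delta_{\gamma,y}$ on $\mathfrak C_{\gamma,y}$ as follows.

Let $\delta_{0,y}$ be the identity on $\{\varnothing,X\}$. If $\gamma\notin G_y$, put $\delta_{\gamma+1,y}:=\delta_{\gamma,y}$. If $\gamma\in G_y$, put
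$$V:=\{\mathbb E^y_\gamma\chi_{A_\gamma}>0\},\qquad W:=\{\mathbb E^y_\gamma\chi_{A_\gamma}<1\}.$$
For $D=(F\cap A_\gamma)\cup(F'\setminus A_\gamma)$ with $F,F'\in\mathfrak C_{\gamma,y}$, set
$$\begin{aligned}\delta_{\gamma+1,y}(D):={}&\big[A_\gamma\cap\delta_{\gamma,y}\big((F\cap V)\cup(F'\setminus V)\big)\big]\\&\cup\big[A_\gamma^c\cap\delta_{\gamma,y}\big((F'\cap W)\cup(F\setminus W)\big)\big].\end{aligned}\tag{4}$$
At a limit $\gamma$ of countable cofinality, set
$$\delta_{\gamma,y}(D):=\bigcap_{k\ge1}\bigcup_{l\ge1}\bigcap_{n\ge l}\delta_{\gamma_n,y}\big(\{\mathbb E^y_{\gamma_n}\chi_D>1-1/k\}\big).\tag{5}$$
At a limit of uncountable cofinality, $\mathfrak C_{\gamma,y}$ is the union of the earlier $\sigma$-algebras, and we take the common extension.

Formulas (4) and (5) are the two standard steps in the proof of the lifting theorem. Each defines a lower density extending the preceding ones, independently of the representatives used ([3]; [2], 341F and 341G).

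CLAIM. *For each $\gamma\le\kappa$ and $E\in\mathfrak C_\gamma\otimes\mathfrak B$ there is $E^*\in\mathfrak C_\gamma\otimes\mathfrak B$ with $\delta_{\gamma,y}(E^y)=(E^*)^y$ for a.a. $y$.*

We use induction on $\gamma$. For $\gamma=0$ take $E^*=E$.

At stage $\gamma+1$, put $C:=A_\gamma\times Y$ and write $E=(F\cap C)\cup(F'\setminus C)$ with $F,F'\in\mathfrak C_\gamma\otimes\mathfrak B$. By (A1) and (A2), the sections of $V_0:=\{g_\gamma>0\}$ and $W_0:=\{g_\gamma<1\}$ may serve as $V$ and $W$ in (4) for a.a. $y$. So we can take
$$E^*:=\big[C\cap((F\cap V_0)\cup(F'\setminus V_0))^*\big]\cup\big[C^c\cap((F'\cap W_0)\cup(F\setminus W_0))^*\big].$$

At a limit of countable cofinality, put $E_{n,k}:=\{\mathbb E_{\gamma_n}\chi_E>1-1/k\}\in\mathfrak C_{\gamma_n}\otimes\mathfrak B$. By Lemma 3.2, for a.a. $y$ the sections $E_{n,k}^y$ are a.e. equal to the sets occurring in (5) for $D=E^y$. Only countably many exceptional sets are involved, so
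$$E^*:=\bigcap_k\bigcup_l\bigcap_{n\ge l}E_{n,k}^*$$
works. At a limit of uncountable cofinality, $E$ belongs to an earlier stage. The claim is proved.

Extend $\delta_{\kappa,y}$ to $\tau_y\in\vartheta(\widehat S_y)$ by (F1). Every $E\in\mathfrak A\otimes\mathfrak B$ is $R$-a.e. equal to some $E_0\in\mathfrak C_\kappa\otimes\mathfrak B$. By (1), $\tau_y(E^y)=\tau_y(E_0^y)=(E_0^*)^y$ for a.a. $y$. Hence $\tau$ is a measurable family, and Proposition 2.2 applies. □

**THEOREM 3.4.** *If $w(R|Q)\le\operatorname{add}(Q)$, then every disintegration of $R$ splits. In particular, this is so whenever $w(P)\le\aleph_1$.*

PROOF. Let $\kappa:=w(R|Q)$, and let $(A_\xi)_{\xi<\kappa}$ be such that $\mathfrak C_\kappa\otimes\mathfrak B$ is $R$-dense. Put $G_y:=\{\xi:A_\xi\in\mathfrak A_y\}$.

Fix $\xi<\kappa$. The algebra $\mathfrak D$ generated by $\{A_\eta:\eta<\xi\}$ has cardinality at most $\max(|\xi|,\aleph_0)<\operatorname{add}(Q)$. For $D\in\mathfrak D$ and $B\in\mathfrak B$,
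$$\int_BS_y(A_\xi\cap D)\,dQ(y)=\int_{D\times B}g_\xi\,dR=\int_B\int_Dg^y_\xi\,dS_y\,dQ(y).$$
So there is a null set $N_D$ outside which $D,A_\xi\in\mathfrak A_y$ and
$$S_y(A_\xi\cap D)=\int_Dg_\xi^y\,dS_y .$$
The union of the sets $N_D$ is null. For $y$ outside it, $\mathfrak C_{\xi,y}=\sigma(\mathfrak D)$, and the last equality extends from $\mathfrak D$ to $\sigma(\mathfrak D)$. This gives (A1) and (A2), and Proposition 3.3 applies. □

**REMARK 3.5.** Theorem 3.5 of [12] extends as well. With $\tau_y$ from Proposition 3.3, put $[\psi(E)]^y:=\tau_y(h_y(E^\bullet))$. Then $\psi\in\vartheta(\widehat R)$, its $y$-sections are $\tau_y$-invariant, and $\widehat S_y([\psi(E)]^y\cup[\psi(E^c)]^y)=1$ for every $y$. Every section $[\psi(E)]_x$ belongs to $\mathfrak B$, because $\psi(E)$ coincides with a member of $\mathfrak A\otimes\mathfrak B$ outside a set $X\times N$ with $Q(N)=0$.

## 4. Compact measures

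A class $\mathcal K$ of sets is *compact* if each countable subclass with the finite intersection property has nonempty intersection. The measure $P$ is *compact* if it is inner regular with respect to a compact class $\mathcal K\subseteq\mathfrak A$. In this section the weights are arbitrary, and we construct an adapted disintegration.

Let $(A_\xi)_{\xi<\kappa}$ enumerate all of $\mathfrak A$, and let $g_\xi$ be as in Section 3. There are countable sets $J_\xi\subseteq\xi$ and measurable functions $\Gamma_\xi:\{0,1\}^{J_\xi}\times Y\to[0,1]$ with
$$g_\xi(x,y)=\Gamma_\xi\big((\chi_{A_\eta}(x))_{\eta\in J_\xi},y\big).$$
We use the familiar simulation of a process by independent uniform variables. Let $(Z,\mathfrak Z,\nu)$ be $[0,1]^\kappa$ with the product of Lebesgue measures. Define $U_\xi\in\mathfrak Z\otimes\mathfrak B$ recursively by
$$U_\xi:=\big\{(z,y):z_\xi<\Gamma_\xi\big((\chi_{U_\eta}(z,y))_{\eta\in J_\xi},y\big)\big\}.\tag{6}$$
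The set $U_\xi$ depends only on $y$ and the coordinates $z_\eta$, $\eta\le\xi$.

**LEMMA 4.1.** (i) *The formula $H(A_\xi):=U_\xi^\bullet$ defines a Boolean homomorphism of $\mathfrak A$ into the measure algebra of $\nu\otimes Q$, and*
$$(\nu\otimes Q)(U_\xi\cap(Z\times B))=R(A_\xi\times B)\qquad\text{for }B\in\mathfrak B.$$

(ii) *For each $y$, let $H_y$ be a $\sigma$-homomorphism of a $\sigma$-algebra $\mathfrak A_y\subseteq\mathfrak A$ into the measure algebra of $\nu$. Assume that, for each $\xi$,*
$$A_\xi\in\mathfrak A_y\quad\text{and}\quad H_y(A_\xi)=(U_\xi^y)^\bullet\tag{7}$$
*for a.a. $y$. Then the measures $T_y:=\nu\circ H_y$ form a splitting disintegration of $R$.*

PROOF. (i) We show by induction on $\gamma\le\kappa$ that $((\chi_{A_\xi})_{\xi<\gamma},y)$ under $R$ and $((\chi_{U_\xi})_{\xi<\gamma},y)$ under $\nu\otimes Q$ have the same law on $\{0,1\}^\gamma\times Y$. For $\gamma=0$ both laws are $Q$. In passing from $\gamma$ to $\gamma+1$, the conditional probability that the new coordinate equals $1$ is given in both cases by $\Gamma_\gamma$. At a limit, the laws agree on cylinders and hence coincide.

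The case $\gamma=\kappa$ gives the displayed equality. It also shows that every Boolean relation among finitely many $A_\xi$ holds a.e. among the corresponding $U_\xi$.

(ii) Conditions (D1) and (D2) follow from (i) and (7). Let $G_y$ be the set of all $\xi$ satisfying (7) at $y$. Then (A1) holds. Moreover, for every $y$ the family $(\chi_{A_\eta})_{\eta\in G_y}$ has under $T_y$ the same law as $(\chi_{U_\eta^y})_{\eta\in G_y}$ has under $\nu$.

Fix $\xi$. For a.a. $y$ we have $J_\xi\cup\{\xi\}\subseteq G_y$; take such a $y$. The coordinate $z_\xi$ is independent of $(U^y_\eta)_{\eta<\xi}$. So, by (6), the conditional probability of $U_\xi^y$ given $(U_\eta^y)_{\eta\in G_y\cap\xi}$ is $\Gamma_\xi((\chi_{U^y_\eta})_{\eta\in J_\xi},y)$. By the equality of laws, this is (A2). Now apply Proposition 3.3. □

**THEOREM 4.2.** *The following conditions are equivalent:*

(i) *$P$ is compact;*

(ii) *for every complete $(Y,\mathfrak B,Q)$, every $R$ with marginals $P$ and $Q$ has a splitting disintegration.*

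PROOF. By a theorem of Pachl ([9], Theorem 2.2), condition (ii) implies (i) even if the word "splitting" is deleted.

Assume that $P$ is inner regular with respect to a compact class $\mathcal K\subseteq\mathfrak A$. Apply Lemma 2.1 to the constant r.c.p. of $\nu\otimes Q$ to get a sectional family $\{h_y\}$. Fix $\lambda\in\Lambda(\widehat\nu)$ and put
$$\varphi_y:=\lambda\circ h_y\circ H:\mathfrak A\to\widehat{\mathfrak Z}.$$
Each $\varphi_y$ is a Boolean homomorphism. For each $\xi$, we have $\varphi_y(A_\xi)^\bullet=(U_\xi^y)^\bullet$ for a.a. $y$.

CLAIM 1. *Each $A\in\mathfrak A$ has subsets $K_n\in\mathcal K$ such that, for a.a. $y$, $\varphi_y(A)=\bigcup_n\varphi_y(K_n)$ a.e. $(\nu)$.*

Choose $K_n\subseteq A$ in $\mathcal K$ with $P(A\setminus\bigcup_nK_n)=0$. Since $H$ preserves measure, $H(A)=\sup_nH(K_n)$. The claim follows on taking sections.

For $z\in Z$ and $y\in Y$, let $\mathcal F_{z,y}$ consist of the subsets of $X$ that contain the intersection of a countable subfamily of
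$$\{K\in\mathcal K:z\in\varphi_y(K)\},$$
the empty intersection being $X$. The displayed family has the finite intersection property, because $\varphi_y$ is a homomorphism. By compactness, $\mathcal F_{z,y}$ is a proper filter closed under countable intersections. Put
$$Z_y(A):=\{z\in Z:A\in\mathcal F_{z,y}\}.$$
Then $Z_y$ preserves countable intersections, $Z_y(X)=Z$, and $Z_y(A)\cap Z_y(A^c)=\varnothing$. Let $\mathfrak A_y$ consist of those $A\in\mathfrak A$ for which $Z_y(A)$ and $Z_y(A^c)$ are $\widehat\nu$-measurable and have union of measure one.

CLAIM 2. *$\mathfrak A_y$ is a $\sigma$-algebra, and $H_y(A):=Z_y(A)^\bullet$ is a $\sigma$-homomorphism on it.*

The assertions about complements are clear. Let $A=\bigcap_nC_n$ with $C_n\in\mathfrak A_y$. Then $Z_y(A)=\bigcap_nZ_y(C_n)$, and
$$\bigcup_nZ_y(C_n^c)\subseteq Z_y(A^c)\subseteq Z\setminus Z_y(A).$$
The outer sets differ by a null set. Hence $A\in\mathfrak A_y$ and $H_y(A)=\inf_nH_y(C_n)$.

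CLAIM 3. *Condition* (7) *holds for a.a. $y$.*

Let $A=A_\xi$. If $K\in\mathcal K$ and $K\subseteq A$, then $\varphi_y(K)\subseteq Z_y(A)$. Apply Claim 1 to $A$ and to $A^c$. For a.a. $y$, the disjoint sets $Z_y(A)$ and $Z_y(A^c)$ then contain, up to null sets, the complementary sets $\varphi_y(A)$ and $\varphi_y(A^c)$. So they are a.e. equal to them, which gives (7).

Lemma 4.1(ii) completes the proof. □

In the topological case, the filters can be replaced by points. This is the usual realization of a homomorphism by means of a lifting (cf. [2], §343).

**THEOREM 4.3.** *Let $X$ be a Hausdorff space and let $\mathfrak A$ consist of Borel sets. Assume that $P$ is inner regular with respect to the compact members of $\mathfrak A$. Then every $R$ with first marginal $P$ has a splitting r.c.p. consisting of restrictions of Radon probabilities.*

PROOF. Let $\mathcal K$ be the class of compact members of $\mathfrak A$, and keep the preceding notation. By (F2), extend $h_y\circ H$, and thereby $\varphi_y$, to all subsets of $X$. Then $\{A\subseteq X:z\in\varphi_y(A)\}$ is an ultrafilter for all $z$ and $y$.

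By Claim 1 with $A=X$, there are $K_n\in\mathcal K$ and a null set $N$ such that $D_y:=\bigcup_n\varphi_y(K_n)$ has measure one for $y\notin N$. For such $y$ and $z\in D_y$, the ultrafilter contains a compact set. Hence it converges to a unique point $\Psi_y(z)$. For every compact $L$,
$$D_y\cap\varphi_y(L)\subseteq\Psi_y^{-1}(L).\tag{8}$$
Each $K_n$ is a regular space, so for open $V$ we get
$$\Psi_y^{-1}(V)=D_y\cap\bigcup\{\varphi_y(L):L\subseteq V,\ L\text{ compact}\}.$$
By (F3), this set is $\widehat\nu$-measurable. By (F3) and (8), the image of $\widehat\nu$ under $\Psi_y$ is a Borel probability which is inner regular on open sets with respect to compact sets. It is therefore Radon.

For $y\in N$, let $\Psi_y$ be a constant map. Put $H_y(A):=\Psi_y^{-1}(A)^\bullet$ for all $A\in\mathfrak A$. By (8), the argument of Claim 3 gives (7). Lemma 4.1(ii) applies with $\mathfrak A_y=\mathfrak A$. □

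Theorem 4.3 covers all Radon measures and all Baire measures on compact spaces. Since $\mathbb R$ and $[0,1]$ are Borel isomorphic, it also gives a splitting r.c.p. whenever $X=\mathbb R^I$ with the product $\sigma$-algebra, for an arbitrary set $I$.

## 5. Examples

All negative results rest on the following observation.

**LEMMA 5.1.** *Suppose that there are liftings $\sigma_y\in\Lambda(\widehat S_y)$ such that $\sigma\langle A\times Y\rangle$ is $\widehat R$-measurable for every $A\in\mathfrak A$. (This holds if the disintegration splits.) Then there are $R$-null sets $N_A\in\mathfrak A\otimes\mathfrak B$ such that, for every $y$,*
$$A,A'\in\mathfrak A_y,\quad S_y(A\triangle A')=0\quad\Longrightarrow\quad A\triangle A'\subseteq N_A^y\cup N_{A'}^y.\tag{9}$$

PROOF. By (1), $\sigma\langle A\times Y\rangle\triangle(A\times Y)$ lies in an $R$-null set $N_A\in\mathfrak A\otimes\mathfrak B$. Thus $A\triangle\sigma_y(A)\subseteq N_A^y$ whenever $A\in\mathfrak A_y$. In the situation of (9), $\sigma_y(A)=\sigma_y(A')$. □

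We also need the classical free pair property of $\omega_2$:

(FP) *If $I_\alpha\subseteq\omega_2$ is countable for each $\alpha<\omega_2$, then there are $\alpha<\beta$ with $\alpha\notin I_\beta$ and $\beta\notin I_\alpha$.*

To see this, take $\beta\ge\omega_1$ outside $\bigcup_{\alpha<\omega_1}I_\alpha$, and then $\alpha\in\omega_1\setminus I_\beta$.

**THEOREM 5.2.** *For every probability space $(X,\mathfrak A,P)$, the following conditions are equivalent:*

(i) *$w(P)\le\aleph_1$;*

(ii) *for every $Q$ and every $R$ with marginals $P$ and $Q$, every disintegration of $R$ splits;*

(iii) *for every $Q$, every r.c.p. of $P\otimes Q$ with $S_y\le2P$ for all $y$ splits.*

PROOF. Theorem 3.4 shows that (i) implies (ii), and (iii) is a special case of (ii).

Suppose that $w(P)\ge\aleph_2$. By Maharam's theorem [5], the atomless part of the measure algebra is a countable product of homogeneous components. Each is, up to normalization, the measure algebra of a power of the fair coin. One component has type at least $\aleph_2$. Hence there are $X_0\in\mathfrak A$ with $P(X_0)>0$ and sets $A_\alpha\subseteq X_0$, $\alpha<\omega_2$, which are independent and of measure $1/2$ under $P(\cdot\,|X_0)$. Put $r_\alpha:=\chi_{A_\alpha}-\chi_{X_0\setminus A_\alpha}$.

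Let $Y$ be the set of two-element subsets of $\omega_2$, with the countable–cocountable $\sigma$-algebra and its zero–one measure $Q$. Define
$$S_{\{\alpha,\beta\}}(A):=\int_A(1+r_\alpha r_\beta)\,dP .$$
These are probabilities bounded by $2P$. The functions $r_\alpha r_\beta$, $\{\alpha,\beta\}\in Y$, are pairwise orthogonal in $L^2(P)$. By Bessel's inequality, for each $A\in\mathfrak A$ we have $S_y(A)=P(A)$ for all but countably many $y$. So $\{S_y\}$ is an r.c.p. of $R=P\otimes Q$.

Assume that it splits, and let $N_\alpha:=N_{A_\alpha}$ be given by Lemma 5.1. By Fubini's theorem for $P\otimes Q$, the set $M_\alpha:=\{y:P(N_\alpha^y)>0\}$ is countable. Apply (FP) to $I_\alpha:=\bigcup M_\alpha$. We get $y=\{\alpha,\beta\}\notin M_\alpha\cup M_\beta$. Since $S_y(A_\alpha\triangle A_\beta)=0$, (9) yields $P(A_\alpha\triangle A_\beta)=0$. But $P(A_\alpha\triangle A_\beta)=P(X_0)/2$. □

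**REMARK 5.3.** (a) The r.c.p. just constructed satisfies (IT), since $R=P\otimes Q$ and $S_y\ll P$. So Theorems 2.2 and 2.3 of [12], which assume only (IT), do not hold for arbitrary $P$. The proof there needs $S_y$-null sets to meet the section $E_R^y$ of the support of $R$ in $P$-null sets. In our example $E_R=X\times Y$, and this fails for every $y$.

By Proposition 2.4 and Theorem 5.2, the conclusion of [12], Theorem 2.3, is valid for a given $P$ exactly when $w(P)\le\aleph_1$. The example also contradicts the assertion on absolutely continuous disintegrations in [7], Section 3.1, if the disintegration is prescribed. It does not contradict [12], Theorem 2.6, where the r.c.p. may be chosen.

(b) Take $X_0=X$, fix $\beta$, and let $\mathfrak C:=\sigma(\{A_\alpha:\alpha\ne\beta\})$. The conditional probability of $A_\beta\times Y$ given $\mathfrak C\otimes\mathfrak B$ is $1/2$. For $y=\{\alpha,\beta\}$, the conditional $S_y$-probability of $A_\beta$ given $\mathfrak C$ is $\chi_{A_\alpha}$, and these $y$ do not form a null set. So the section formula (3) fails for general sub-$\sigma$-algebras, contrary to [6], Theorem 2.1, as quoted in [7]. Remark 2.3 does not use that formula.

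The r.c.p. in Theorem 5.2 can be replaced by the constant one, which splits. We now construct measures for which no replacement helps.

**DEFINITION 5.4.** A family $(f_\alpha)_{\alpha<\kappa}$ of arbitrary functions on $Y$ is *entangled* if:

(E1) $\{f_\alpha=f_\beta\}$ is null whenever $\alpha\ne\beta$;

(E2) for any null sets $M_\alpha$, $\alpha<\kappa$, there are $\alpha<\beta$ and $y\notin M_\alpha\cup M_\beta$ with $f_\alpha(y)=f_\beta(y)$.

It is *regular* if each $f_\alpha$ is constant on the level sets of some measurable $t_\alpha:Y\to\mathbb R$.

If $\operatorname{add}(Q)<\infty$, there is a nonnull set all of whose singletons are null. Let $\operatorname{non}(Q)$ be the least cardinality of such a set.

**LEMMA 5.5.** (i) *On $[0,1]^{\omega_2}$ with the completed product of Lebesgue measures, the coordinates form a regular entangled family.*

(ii) *If $\operatorname{add}(Q)<\infty$, there is an entangled family of cardinality $\operatorname{non}(Q)^+$.*

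(iii) *If $Q$ is not purely atomic, there is a regular entangled family.*

PROOF. (i) Only (E2) needs proof. Enlarge $M_\alpha$ to a null set depending on a countable set $I_\alpha$ of coordinates, and take $\alpha<\beta$ from (FP). Replacing $y_\beta$ by $y_\alpha$ changes neither the law of $y|I_\alpha$ nor that of $y|I_\beta$. So, for a.a. $y$, the modified point lies outside $M_\alpha\cup M_\beta$.

For (ii) and (iii), suppose first that we have a nonnull set $Y_0$, an infinite cardinal $\mu\ge|Y_0|$ and a map $r:Y_0\to\mu$ such that $\{r<j\}$ is null for each $j<\mu$. Define $F_\alpha:\mu\to\mu$ for $\alpha<\mu^+$ recursively. Put $F_0:=0$. For $\alpha>0$, fix a surjection $e_\alpha:\mu\to\alpha$ and choose
$$F_\alpha(i)\in\mu\setminus\{F_{e_\alpha(j)}(i):j\le i\}.$$
Let $f_\alpha:=F_\alpha\circ r$ on $Y_0$, and let $f_\alpha$ equal the ordinal $\mu+\alpha$ elsewhere. Then $\{f_\alpha=f_{e_\alpha(j)}\}\subseteq\{r<j\}$, which gives (E1). Given null sets $M_\alpha$, pick $y_\alpha\in Y_0\setminus M_\alpha$. The $\mu^+$ pairs $(y_\alpha,f_\alpha(y_\alpha))$ lie in $Y_0\times\mu$, so two of them coincide. This gives (E2).

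In case (ii), let $Y_0$ be a set realizing $\mu:=\operatorname{non}(Q)$, and let $r$ be a bijection.

In case (iii), choose a measurable $t:Y\to\mathbb R$ that equals $2$ on the atomic part and maps the atomless part into $[0,1]$ with null level sets. Let $L=\{s_i:i<\theta\}\subseteq[0,1]$ have the least cardinality $\theta$ for which $Y_0:=t^{-1}(L)$ is nonnull. Choose $\zeta$ with $\aleph_\zeta\ge|Y|$. Put $\mu:=\aleph_{\zeta+\theta}$ and $r:=\aleph_{\zeta+i}$ on $t^{-1}\{s_i\}$. Each set $\{r<j\}$ is a union of fewer than $\theta$ of these level sets, so it is null. The resulting $f_\alpha$ are constant on the level sets of $t$. □

Let $m$ be the coin-tossing measure on the product $\sigma$-algebra $\mathfrak E$ of $\{0,1\}^\kappa$. Recall that a probability is *perfect* if the range of each measurable real function contains a Borel set of full image measure. The space constructed in (ii) below resembles the known examples of perfect noncompact measures (cf. [2], §451).

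**PROPOSITION 5.6.** *Let $(f_\alpha)_{\alpha<\kappa}$ be entangled.*

(i) *The measure $m\otimes Q$ has an r.c.p. that does not split.*

(ii) *If the family is regular, there is a measure $R$ with second marginal $Q$ that has an r.c.p. but no splitting disintegration. Its first marginal $P$ has the same measure algebra as $Q\otimes m$, and is perfect if $Q$ is perfect.*

PROOF. Let $(\varepsilon_v)$ be independent fair bits indexed by all values of the functions $f_\alpha$. Let $m_y$ be the law of $(\varepsilon_{f_\alpha(y)})_{\alpha<\kappa}$. Call $y$ *generic* for a countable $J\subseteq\kappa$ if the values $f_\alpha(y)$, $\alpha\in J$, are distinct. By (E1), a.a. $y$ are generic for $J$. For such $y$, the measures $m_y$ and $m$ agree on sets depending only on $J$.

(i) It follows that $\{m_y\}$ is an r.c.p. of $m\otimes Q$. If it splits, apply Lemma 5.1 to the sets $\{x_\alpha=1\}$, obtaining null sets $N_\alpha$. Then apply (E2) to $M_\alpha:=\{y:m(N_\alpha^y)>0\}$. For the resulting $\alpha,\beta,y$ we have $m_y\{x_\alpha\ne x_\beta\}=0$. So (9) gives $m\{x_\alpha\ne x_\beta\}=0$, which is false.

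(ii) Put
$$X:=\{(u,x)\in Y\times\{0,1\}^\kappa:\ x_\alpha\le x_\beta\text{ whenever }\alpha<\beta\text{ and }f_\alpha(u)=f_\beta(u)\},$$
and let $\mathfrak A$ be the trace of $\mathfrak B\otimes\mathfrak E$ on $X$. The random point $(y,(\varepsilon_{f_\alpha(y)})_\alpha)$ always lies in $X$. Let $S_y$ be its law on $\mathfrak A$. For $D\in\mathfrak B\otimes\mathfrak E$,
$$S_y(D\cap X)=m\{x:(y,x)\in D\}\qquad\text{for a.a. }y .$$
Hence $R(E):=\int S_y(E^y)\,dQ(y)$ is a probability on $\mathfrak A\otimes\mathfrak B$ with r.c.p. $\{S_y\}$. Its first marginal is given by $P(D\cap X)=(Q\otimes m)(D)$, which identifies the measure algebra of $P$.

Suppose that $\{(\mathfrak A_y,T_y)\}$ is a splitting disintegration of $R$. Put $A_\alpha:=\{(u,x)\in X:x_\alpha=1\}$, and let $N_\alpha:=N_{A_\alpha}$ be given by Lemma 5.1. The set $N_\alpha$ is the trace of some $\widetilde N_\alpha\in\mathfrak B\otimes\mathfrak E\otimes\mathfrak B$, which depends on $x$ only through a countable set $J_\alpha\ni\alpha$ of coordinates. Put
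$$N_\alpha(y):=\{x\in\{0,1\}^\kappa:(y,x,y)\in\widetilde N_\alpha\}.$$
There is a null set $M_\alpha$ such that, for $y\notin M_\alpha$:

(a) $A_\alpha\in\mathfrak A_y$ and $T_y(A_\alpha)=1/2$;

(b) the set $\{(u,x)\in X:t_\alpha(u)=t_\alpha(y)\}$ belongs to $\mathfrak A_y$ and has $T_y$-measure one;

(c) $y$ is generic for $J_\alpha$, and $m(N_\alpha(y))=0$.

Indeed, (a) follows from $R(A_\alpha\times B)=Q(B)/2$. For (b), apply (1) for $\{T_y\}$ to the set $\{((u,x),y):t_\alpha(u)=t_\alpha(y)\}$, which has $R$-measure one. For (c), use $R(N_\alpha)=0$ and the definition of $R$.

By (E2), fix $\alpha<\beta$ and $y\notin M_\alpha\cup M_\beta$ with $f_\alpha(y)=f_\beta(y)=:v$.

CLAIM 1. $T_y(A_\alpha\triangle A_\beta)=0$.

By (b) and regularity, $f_\alpha(u)=v=f_\beta(u)$ for $T_y$-a.a. $(u,x)$. The definition of $X$ then gives $T_y(A_\alpha\setminus A_\beta)=0$. The claim follows from (a).

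CLAIM 2. $A_\beta\setminus A_\alpha\not\subseteq N_\alpha^y\cup N_\beta^y$.

Define a random $x\in\{0,1\}^\kappa$ by
$$x_\gamma:=\begin{cases}\varepsilon_{f_\gamma(y)},&\text{if }f_\gamma(y)\ne v,\\0,&\text{if }f_\gamma(y)=v\text{ and }\gamma\le\alpha,\\1,&\text{if }f_\gamma(y)=v\text{ and }\gamma>\alpha.\end{cases}$$
Then $(y,x)$ always lies in $X$, and in fact in $A_\beta\setminus A_\alpha$. Since $y$ is generic for $J_\alpha$, the restriction $x|J_\alpha$ is distributed as under $m(\cdot\,|\,x_\alpha=0)$. Likewise, $x|J_\beta$ is distributed as under $m(\cdot\,|\,x_\beta=1)$. By (c), almost surely $x\notin N_\alpha(y)\cup N_\beta(y)$. This proves the claim.

The two claims contradict (9), so no disintegration of $R$ splits.

CLAIM 3. *If $Q$ is perfect, so is $P$.*

A measurable $\phi:X\to\mathbb R$ extends to a $\mathfrak B\otimes\mathfrak E$-measurable $\tilde\phi$, which depends on $x$ only through a countable set $J$. Let $Y_J$ be the set of points generic for $J$. If $u\in Y_J$, every element of $\{0,1\}^J$ extends to an $x$ with $x_\gamma=x_\delta$ whenever $f_\gamma(u)=f_\delta(u)$, and then $(u,x)\in X$. Thus
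$$\tilde\phi(Y_J\times\{0,1\}^\kappa)\subseteq\phi(X).$$
Products of perfect probabilities are perfect ([10]; [2], §451), and $Q(Y_J)=1$. So the left-hand side contains a Borel set of full measure for $(Q\otimes m)\circ\tilde\phi^{-1}=P\circ\phi^{-1}$. □

**EXAMPLE 5.7.** Apply Proposition 5.6(ii) to the family in Lemma 5.5(i). We obtain a measure $R$ that has an r.c.p. but no splitting disintegration, and whose marginals are perfect and of weight $\aleph_2$. Thus $\aleph_1$ is the best bound in Theorem 3.4 even if the disintegration may be changed. Also, compactness cannot be weakened to perfectness in Theorem 4.2, even for measures known to have an r.c.p.

On $[0,1]$ with Lebesgue measure $Q$, every family is regular. So Lemma 5.5(ii) gives an example of the same kind over this $Q$, with $P$ perfect and $w(P)=\operatorname{non}(Q)^+$.

**THEOREM 5.8.** *Let $(Y,\mathfrak B,Q)$ be a complete probability space.*

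(i) *Every r.c.p. of every $R$ with second marginal $Q$ splits if and only if the union of all $Q$-null sets is null.*

(ii) *Every $R$ with second marginal $Q$ that has an r.c.p. has a splitting r.c.p. if and only if $Q$ is purely atomic.*

PROOF. The condition in (i) means that $\operatorname{add}(Q)=\infty$. So (i) follows from Theorem 3.4, Lemma 5.5(ii) and Proposition 5.6(i). Necessity in (ii) follows from Lemma 5.5(iii) and Proposition 5.6(ii).

For sufficiency, partition $Y$ into countably many atoms $B_n$. For $y\in B_n$, put $T_y(A):=R(A\times B_n)/Q(B_n)$, and choose $\sigma_y\in\Lambda(\widehat T_y)$ depending only on $n$. For $E\in\mathfrak A\otimes\mathfrak B$, the map $y\mapsto E^y$ is a.e. constant on each $B_n$, since the sets with this property form a $\sigma$-algebra containing the rectangles. So $\{\sigma_y\}$ is a measurable family, and Proposition 2.2 applies. □

**REMARK 5.9.** If $Q$ is fixed to be Lebesgue measure, splitting always holds for $w(P)\le\operatorname{add}(Q)$ and can fail for $w(P)=\operatorname{non}(Q)^+$. Under Martin's axiom, and in particular under the continuum hypothesis, $\operatorname{add}(Q)=\operatorname{non}(Q)=\mathfrak c$, so the exact bound is $\mathfrak c$. We have not determined the exact bound for this particular $Q$ when $\operatorname{add}(Q)<\operatorname{non}(Q)$.

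## 6. An application to stochastic processes

Fix a disintegration of $R$. By a *bounded measurable process* we mean a uniformly bounded family $\{\xi_y\}_{y\in Y}$ of $\widehat S_y$-measurable functions such that $(x,y)\mapsto\xi_y(x)$ is $\widehat R$-measurable. Liftings $\sigma_y\in\Lambda(\widehat S_y)$ turn it into the modification $\{\sigma_y(\xi_y)\}_{y\in Y}$. For separable $P$, Theorem 5.1 of [12] provides liftings for which this modification is measurable. That property is in fact equivalent to splitting.

**THEOREM 6.1.** *A disintegration splits if and only if there are liftings $\sigma_y\in\Lambda(\widehat S_y)$ that turn every bounded measurable process into a measurable one. Consequently:*

(i) *such liftings exist for all disintegrations with first marginal $P$ if and only if $w(P)\le\aleph_1$;*

(ii) *they exist for a suitable disintegration of each $R$ with first marginal $P$ if and only if $P$ is compact;*

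(iii) *for any r.c.p. of a measure from Example 5.7 and any liftings $\sigma_y$, some constant process $\xi_y=\chi_A$, $A\in\mathfrak A$, is turned into a process that is not $\widehat R$-measurable.*

PROOF. If the disintegration splits, take a measurable family of liftings from Proposition 2.2. For a simple $\widehat R$-measurable $f$, the function $(x,y)\mapsto\sigma_y(f^y)(x)$ is defined for a.a. $y$ and is $\widehat R$-measurable. Liftings do not increase the supremum norm. So uniform approximation gives the same conclusion for every bounded measurable process.

Conversely, let $E\in\mathfrak A\otimes\mathfrak B$. Put $\xi_y:=\chi_{E^y}$ when $E^y\in\widehat{\mathfrak A}_y$, and $\xi_y:=0$ otherwise. The modification of this process is the indicator of $\sigma\langle E\rangle$. Hence the family is measurable, and the disintegration splits.

Assertions (i) and (ii) now follow from Theorems 5.2 and 4.2. For (iii), the proof of Proposition 5.6(ii) used splitting only through the hypothesis of Lemma 5.1. That hypothesis must therefore fail for every family of liftings. □

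## REFERENCES

[1] BURKE, M. R., MACHERAS, N. D. and STRAUSS, W. (2025). Vector liftings for products of probability spaces and measurable modifications of stochastic processes. arXiv:2511.22058.

[2] FREMLIN, D. H. (2002, 2003). *Measure Theory* **3**, **4**. Torres Fremlin, Colchester.

[3] GRAF, S. and VON WEIZSÄCKER, H. (1976). On the existence of lower densities in noncomplete measure spaces. *Lecture Notes in Math.* **541** 155–158. Springer, Berlin.

[4] IONESCU TULCEA, A. and IONESCU TULCEA, C. (1969). *Topics in the Theory of Lifting*. Springer, Berlin.

[5] MAHARAM, D. (1942). On homogeneous measure algebras. *Proc. Natl. Acad. Sci. USA* **28** 108–111.

[6] MUSIAŁ, K. (2025). Splitting of conditional expectations and liftings in product spaces. (Results quoted from [7].)

[7] MUSIAŁ, K. (2026). Splitting of liftings in product spaces II. arXiv:2601.06538.

[8] MUSIAŁ, K., STRAUSS, W. and MACHERAS, N. D. (2000). Product liftings and densities with lifting invariant and density invariant sections. *Fund. Math.* **166** 281–303.

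[9] PACHL, J. K. (1978). Disintegration and compact measures. *Math. Scand.* **43** 157–168.

[10] RYLL-NARDZEWSKI, C. (1953). On quasi-compact measures. *Fund. Math.* **40** 125–130.

[11] SIKORSKI, R. (1964). *Boolean Algebras*, 2nd ed. Springer, Berlin.

[12] STRAUSS, W., MACHERAS, N. D. and MUSIAŁ, K. (2004). Splitting of liftings in products of probability spaces. *Ann. Probab.* **32** 2389–2408.
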